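\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vc}{\operatorname{vc}}

\title{A Dichotomy for Vertex Deletion on Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed chordal graph $H$, we determine the complexity of destroying all induced copies of $H$ in a chordal graph by vertex deletions. The problem is solvable in polynomial time, even with weights, if $H$ is a disjoint union of equal cliques or of copies of $P_3$. For every other $H$ it is NP-hard, even to approximate within some constant factor. We also prove that unit interval vertex deletion is NP-complete on interval graphs, and hence on chordal graphs. This settles the two problems singled out by Cao et al.~[Theoretical Computer Science, 2018] that remained open after the recent algorithm of Cao and Li for cluster vertex deletion.
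\end{abstract}

\section{Introduction}

We work with finite simple graphs. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and it is \emph{$H$-free} otherwise. The complete graph and the path on $s$ vertices are $K_s$ and $P_s$, and the \emph{claw} is $K_{1,3}$. We write $G_1+G_2$ for the disjoint union, $tG$ for the disjoint union of $t$ copies of $G$, and $G_1\vee G_2$ for the join. A vertex is \emph{universal} if it is adjacent to all other vertices, and \emph{simplicial} if its neighborhood is a clique. Two vertices are \emph{twins} if they have the same closed neighborhood. A \emph{module} is a vertex set $M$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. A module of $G$ is \emph{proper} if it is not $V(G)$, and $G$ is \emph{prime} if no proper module has two or more vertices.

Fix a graph $H$. In \emph{$H$-free vertex deletion}, the input is a graph $G$ with nonnegative rational vertex weights $w$. The goal is to find a minimum-weight \emph{deletion set}, that is, a set $X$ such that $G-X$ is $H$-free. We denote the optimum by $\tau_H(G,w)$, or by $\tau_H(G)$ when all weights are one. The case $H=K_2$ is vertex cover, whose optimum we denote by $\vc(G)$, and the case $H=P_3$ is cluster vertex deletion. On general graphs, the problem is NP-hard whenever $H$ has at least two vertices~\cite{lewis}, and it has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{lund}. For bipartite inputs, Yannakakis~\cite{yannakakis} found the exact boundary between the tractable and the hard vertex deletion problems.

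No such boundary was known for \emph{chordal graphs}, the graphs with no induced cycle longer than three. Yannakakis and Gavril~\cite{yg} gave a polynomial-time algorithm for $H=K_s$. Cao, Ke, Otachi, and You~\cite{ckoy} began a systematic study. They gave polynomial-time algorithms for deletion to split graphs and to co-chain graphs, which correspond to $H=2K_2$ and $H=3K_1$. They proved NP-completeness for $H=P_4$ and for every biconnected chordal graph $H$ that is not complete. Hardness for the claw is due to Bonomo-Braberman et al.~\cite{bonomo}, and Hsieh et al.~\cite{hsieh} extended it to larger stars. Recently, Cao and Li~\cite{caoli} used supermodular maximization to solve the case $H=P_3$ in polynomial time. Their result raises the question of which other graphs $H$ are tractable.

Cluster vertex deletion was one of three problems that Cao et al.~\cite{ckoy} singled out as open. The other two ask for a minimum set of vertices whose deletion turns a chordal graph, respectively an interval graph, into a unit interval graph. (An \emph{interval graph} is the intersection graph of a family of intervals on the line, and a \emph{unit interval graph} is one that has such a family with equal lengths.) Bonomo-Braberman et al.~\cite{bonomo} recall the interval case as a long-standing open problem. Hardness on split graphs, the usual source of hardness on chordal graphs, is not available here, because unit interval vertex deletion is polynomial-time solvable on split graphs~\cite{ckoy}.

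\paragraph{Our contribution.}
We answer all these questions. If $H$ is not chordal, then every chordal graph is already $H$-free, so the following theorem covers all graphs $H$ of interest.

\begin{theorem}\label{thm:main}
Let $H$ be a chordal graph.
\begin{enumerate}
\item[(i)] If $H=tK_s$ or $H=tP_3$ for some $s,t\ge1$, then $H$-free vertex deletion can be solved in polynomial time on chordal graphs.
\item[(ii)] Otherwise, there is an $\varepsilon>0$ such that it is NP-hard to approximate $H$-free vertex deletion within a factor of $1+\varepsilon$ on chordal graphs, even with unit weights.
\end{enumerate}
\end{theorem}

In particular, unless $\mathrm{P}=\mathrm{NP}$, the path $P_3$ is the only connected chordal graph, apart from the complete graphs, for which the problem is tractable.

\begin{theorem}\label{thm:unit}
Unit interval vertex deletion is NP-complete on interval graphs, and hence on chordal graphs. This holds even for $K_{1,4}$-free interval graphs with unit weights.
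\end{theorem}

Part (i) of Theorem~\ref{thm:main} is a short consequence of the algorithms in~\cite{yg,caoli} and a known packing property of chordal graphs. The main work is in part (ii), which again cannot be proved on split graphs: the problem is trivial there for $H=P_5$, and polynomial-time solvable for $H=K_2+K_1$~\cite{ckoy}.

The obstacle to a reduction for an arbitrary $H$ is that the gadgets may combine into unintended copies of $H$. We encode the vertices of a vertex cover instance by a large clique, and attach a gadget to this clique for each edge. In an intended solution, the surviving vertices of the clique are twins, or nearly so. The encoded instance is then no longer visible in the remaining graph, and we can prove that this graph is $H$-free by looking at $H$ alone. An induction along the modular decomposition of $H$ leaves a few explicit families and the following central case.

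\begin{theorem}\label{thm:prime}
Let $H$ be a connected chordal graph with no twins and no universal vertex. If every maximal proper module of $H$ induces a graph of the form $tK_1$ or $tP_3$, then the conclusion of Theorem~\ref{thm:main}(ii) holds for $H$.
\end{theorem}

The hypothesis holds for every prime chordal graph on at least four vertices. We prove Theorem~\ref{thm:unit} in Section~\ref{sec:interval}, Theorem~\ref{thm:main} in Section~\ref{sec:chordal}, and Theorem~\ref{thm:prime} in Section~\ref{sec:prime}.

\section{Interval graphs}\label{sec:interval}

This section is independent of the rest of the paper. By a theorem of Roberts~\cite{roberts}, an interval graph is a unit interval graph if and only if it is claw-free. We therefore need to show that computing $\tau_{K_{1,3}}$ is NP-hard on interval graphs.

We construct a family of intervals in which the claws express the edges of a planar lattice. Laying out a grid along a line is a familiar device; see, e.g., \cite{gr,zhou}. The difficulty is that the lattice must not be bipartite, for then its vertex cover problem would be easy. We obtain odd cycles by connecting the rows with intervals of two different lengths.

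Fix a positive integer $g$, let $d=2g+4$, and define
\[
 p(x,y)=1+(d+4)x+(d+2)y .
\]
All these numbers are odd, and
\begin{equation}\label{eq:shift}
 p(x+1,y-1)=p(x,y)+2 .
\end{equation}
The map $p$ is injective on the integer pairs with $0\le x\le g+2$, because $p(x,y)\equiv 1+2x \pmod{d+2}$ and $2(g+2)<d+2$. For integers $0\le x,y\le g$, we define the closed \emph{grid intervals}
\begin{align*}
 A(x,y)&=[\,p(x,y),\ p(x+1,y)\,],\\
 B(x,y)&=[\,p(x+1,y),\ p(x+1,y)+d-1\,] &&\text{if $x$ is even},\\
 D(x,y)&=[\,p(x+1,y),\ p(x+1,y+1)\,] &&\text{if $x$ and $y$ are even}.
\end{align*}
Their lengths are $d+4$, $d-1$, and $d+2$, respectively. All their endpoints are odd, except the right endpoints of the $B$-intervals. The \emph{background intervals} are the intervals $[2i,2i+d]$, with $i$ an integer, that meet some $A$-interval.

Let $\Lambda$ be the graph on the grid intervals with the following edges, whenever both ends are defined (see Figure~\ref{fig:lattice}):
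\begin{itemize}
\item $A(x,y)$ is adjacent to $A(x+1,y)$;
\item $B(x,y)$ is adjacent to $A(x,y)$ and $A(x,y+1)$;
\item $D(x,y)$ is adjacent to $A(x,y)$ and $A(x+1,y+1)$.
\end{itemize}
Note that $\Lambda$ is not the intersection graph of these intervals.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.2]
 \foreach \y in {0,1,2} \draw (0,\y)--(3,\y);
 \foreach \x in {0,2} {\draw (\x,0)--(\x,2); \draw (\x,0)--(\x+1,1);}
 \foreach \x in {0,1,2,3} \foreach \y in {0,1,2}
   \node[circle,draw,fill=white,inner sep=2pt] at (\x,\y) {};
 \foreach \x in {0,2} {
   \node[fill,inner sep=2.2pt] at (\x,0.5) {};
   \node[fill,inner sep=2.2pt] at (\x,1.5) {};
   \node[circle,fill,inner sep=2pt] at (\x+0.5,0.5) {};}
\end{tikzpicture}
\caption{A part of $\Lambda$. The white vertex at $(x,y)$ is $A(x,y)$. The squares are $B$-intervals, and the black circles are $D$-intervals.}
\label{fig:lattice}
\end{figure}

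\begin{lemma}\label{lem:claws}
A set $I$ of grid intervals, together with all background intervals, represents a claw-free graph if and only if $I$ is independent in $\Lambda$.
\end{lemma}
\begin{proof}
Consider $A(x,y)=[q,q+d+4]$. By the injectivity of $p$ and~\eqref{eq:shift}, its neighbors in $\Lambda$ are exactly the intervals of the following three kinds.
\begin{enumerate}
\item[(a)] The intervals that end at $q$, namely $A(x-1,y)$ and $D(x-1,y-1)$.
\item[(b)] The intervals that start at $q+d+4$, namely $A(x+1,y)$, $B(x,y)$, and $D(x,y)$.
\item[(c)] The interval $[q+2,q+d+1]$, namely $B(x,y-1)$.
\end{enumerate}
Each such neighbor $J$ lies in a claw whose center is $A(x,y)$ and whose other two leaves are background intervals. From left to right, the leaves are
\[
\begin{array}{llll}
\text{(a)} & J, & [q+1,\,q+d+1], & [q+d+3,\,q+2d+3];\\
\text{(b)} & [q+1-d,\,q+1], & [q+3,\,q+d+3], & J;\\
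\text{(c)} & [q+1-d,\,q+1], & J, & [q+d+3,\,q+2d+3].
\end{array}
\]
Every edge of $\Lambda$ is incident to an $A$-interval, so the condition is necessary.

For sufficiency, let $I$ be independent, and suppose that there is a claw with center $J$ and leaves $L_1,L_2,L_3$, from left to right. Then $J$ contains the right endpoint of $L_1$ and the left endpoint of $L_3$. As all endpoints are integers, the length of $J$ exceeds that of $L_2$ by at least two. It is thus at least $d+1$, and $J$ is an $A$-interval or a $D$-interval.

First let $J=A(x,y)=[q,q+d+4]$. By (a) and (b), $L_1$ does not end at $q$, and $L_3$ does not start at $q+d+4$. Hence $L_2\subseteq[q+2,q+d+2]$. This range has length $d$ and odd endpoints, so it contains no background interval. Therefore $L_2$ is a $B$-interval, and it starts at the odd point $q+2$. By (c), this contradicts the independence of $I$.

Now let $J=D(x,y)=[q,q+d+2]$, where $q=p(x+1,y)$ and both $x$ and $y$ are even. Then $L_2\subseteq[q+1,q+d+1]$. If $L_2$ were a $B$-interval, it would start at $q+2=p(x+2,y-1)$. It would then be $B(x+1,y-1)$, which is undefined because $x+1$ is odd. Hence $L_2$ is the background interval $[q+1,q+d+1]$, and $L_1$ ends at $q$. It follows that $L_1$ is $A(x,y)$ or $D(x,y-1)$. The former is adjacent to $J$ in $\Lambda$, and the latter is undefined because $y-1$ is odd. This is again a contradiction.
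\end{proof}

We use two standard facts to embed a planar graph in $\Lambda$. First, every planar graph has a \emph{visibility representation} with nonnegative integer coordinates of polynomial size, and one can be found in polynomial time~\cite{rt,tt}. In it, the vertices are disjoint horizontal segments. Each edge $uv$ is a vertical segment that has its endpoints on the segments of $u$ and $v$ and meets no other horizontal segment. Second, if a vertex has exactly two neighbors and they are nonadjacent, then contracting its two edges decreases the vertex cover number by exactly one. This operation is called \emph{folding}~\cite{ckj}.

\begin{lemma}\label{lem:embed}
Given a planar graph $\Gamma$, we can compute in polynomial time an integer $g$ of polynomial magnitude, an induced subgraph $\Lambda'$ of $\Lambda$, and an integer $c$ such that $\vc(\Lambda')=\vc(\Gamma)+c$.
\end{lemma}
\begin{proof}
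Take a visibility representation of $\Gamma$, multiply all coordinates by four, and let $g$ exceed all of them. For a vertex with segment $[x_1,x_2]\times\{y\}$, choose the path $A(x_1,y),\dots,A(x_2,y)$. For an edge with segment $\{x\}\times[y_1,y_2]$, choose the path
\begin{multline*}
 A(x,y_1),\ D(x,y_1),\ A(x+1,y_1+1),\ A(x,y_1+1),\ B(x,y_1+1),\\
 A(x,y_1+2),\ B(x,y_1+2),\ \dots,\ A(x,y_2-1),\ B(x,y_2-1),\ A(x,y_2).
\end{multline*}
It has $2(y_2-y_1)$ internal vertices, and none of them lies on another chosen path. Let $\Lambda'$ be the subgraph induced by all the chosen vertices.

We claim that every edge of $\Lambda'$ lies on a chosen path. A chosen $B$- or $D$-interval has only two neighbors in $\Lambda$, and both are next to it on its path. Every other edge of $\Lambda'$ joins two $A$-intervals in the same row, one of which has an odd first coordinate. If that interval lies on the path of a vertex, then so do both of its neighbors in the row. Otherwise it is the interval $A(x+1,y_1+1)$ on the path of an edge. Its neighbors in the row are $A(x,y_1+1)$, which follows it on the path, and $A(x+2,y_1+1)$, which is not chosen. This proves the claim.

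The path of each edge has an even number of internal vertices, so repeated folding turns it into a single edge. On the path of a vertex, the intervals with odd first coordinate have degree two, and folding all of them turns the path into a single vertex. The resulting graph is $\Gamma$. Each folding removes two vertices, so $c=(|V(\Lambda')|-|V(\Gamma)|)/2$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
The problem is clearly in NP. We reduce from vertex cover on planar graphs, which is NP-complete~\cite{gjs}. Given $\Gamma$, compute $\Lambda'$ and $c$ by Lemma~\ref{lem:embed}. Let $G$ be the intersection graph of the intervals in $\Lambda'$ and of $|V(\Lambda')|+1$ copies of every background interval.

A claw has no twins, so it uses at most one copy of each interval. By Lemma~\ref{lem:claws}, deleting a vertex cover of $\Lambda'$ from $G$ leaves a claw-free graph. A minimum deletion set of $G$ therefore has at most $|V(\Lambda')|$ vertices and leaves a copy of every background interval. By Lemma~\ref{lem:claws} again, it includes a vertex cover of $\Lambda'$. Hence $\tau_{K_{1,3}}(G)=\vc(\Gamma)+c$.

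Finally, the center of an induced $K_{1,4}$ would have two disjoint intervals in its interior. Its length would be at least $2(d-1)+3>d+4$, which is impossible.
\end{proof}

\section{Chordal graphs}\label{sec:chordal}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:prime}. We call the graphs $tK_s$ and $tP_3$ \emph{easy}.

A chordal graph on $n$ vertices has at most $n$ maximal cliques. They are the nodes of a \emph{clique tree}, in which the cliques containing any given vertex form a subtree; see, e.g., \cite{golumbic}. To \emph{substitute} a graph for a vertex $v$ is to replace $v$ by that graph and join all its vertices to the neighbors of $v$. To \emph{blow up} $v$ is to substitute a complete graph for it. Chordality is preserved by adding a simplicial or a universal vertex, by blowing up a vertex, and by substituting a chordal graph for a simplicial vertex. Also, if a module $M$ of a chordal graph is not a clique, then its neighborhood $N(M)$ is a clique, since otherwise there would be an induced four-cycle.

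We begin with the algorithm. The next lemma is due to Hell et al.~\cite{hknp} when $F$ is complete, and the general case is implicit in the work of Cameron and Hell~\cite{ch}.

\begin{lemma}\label{lem:packing}
Let $F$ be a connected graph, let $G$ be chordal, and let $S\subseteq V(G)$. Then $G[S]$ is $tF$-free if and only if $G[S\setminus K]$ is $F$-free for some union $K$ of at most $t-1$ maximal cliques of $G$.
\end{lemma}
\begin{proof}
A clique meets at most one component of an induced $tF$, which proves sufficiency. For necessity, fix a clique tree of $G$. For each copy of $F$ in $G[S]$, the nodes that meet the copy form a subtree. If two of these subtrees are disjoint, then the two copies are disjoint and have no edge between them. So no $t$ of the subtrees are pairwise disjoint. The intersection graph of the subtrees is chordal, hence perfect, and so it can be covered by $t-1$ cliques. By the Helly property of subtrees, some $t-1$ nodes meet all the subtrees.
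\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $H=tF$, where $F$ is $K_s$ or $P_3$. By Lemma~\ref{lem:packing},
\[
 \tau_H(G,w)=\min_K \tau_F(G-K,w),
\]
where $K$ ranges over the $O(n^{t-1})$ unions of at most $t-1$ maximal cliques. For $F=K_s$, each term is computed by dynamic programming over a clique tree, keeping at most $s-1$ vertices of each node~\cite{yg}. For $F=P_3$, we use the theorem of Cao and Li~\cite{caoli} that weighted cluster vertex deletion is polynomial-time solvable on chordal graphs.
\end{proof}

We turn to part (ii). Call $H$ \emph{hard} if, for some $\varepsilon>0$, it is NP-hard to distinguish $\tau_H(G)\le k$ from $\tau_H(G)>(1+\varepsilon)k$, given a chordal graph $G$ and a number $k$. Call $H$ \emph{hard with weights} if the same holds for $\tau_H(G,w)$, with positive integer weights written in unary. We have to show that every chordal graph is easy or hard.

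Our starting point is the following known fact~\cite{ak,cc}. There is an $\varepsilon_0>0$ such that, given a cubic graph $\Gamma$ and a number $k$, it is NP-hard to distinguish $\vc(\Gamma)\le k$ from $\vc(\Gamma)>(1+\varepsilon_0)k$. From now on, $\Gamma$ is a cubic graph with $m$ edges, and in every reduction $n$ is the number of vertices of the graph that we reduce from.

\begin{proposition}\label{prop:gap}
Fix $\beta\ge0$. Suppose that, for every fixed $\delta>0$, we can construct from $\Gamma$ in polynomial time a chordal graph $G$, positive integer weights $w$ in unary, and a number $\rho>0$ such that
\[
 (1-\delta)\rho\,(\vc(\Gamma)+\beta m)\le\tau_H(G,w)\le\rho\,(\vc(\Gamma)+\beta m).
\]
Then $H$ is hard with weights. If all the weights are one, then $H$ is hard.
\end{proposition}
\begin{proof}
Since $\vc(\Gamma)\ge m/3$, we may assume that $k\ge m/3$. The ratio of $(1+\varepsilon_0)k+\beta m$ to $k+\beta m$ is then at least $1+\varepsilon_0/(1+3\beta)$. A constant gap remains if $\delta$ is small enough.
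\end{proof}

The next three lemmas transfer hardness to larger graphs. Let $H^\circ$ be the graph obtained from $H$ by keeping one vertex of each class of twins. It has no twins, and $H^\circ=H$ if $H$ has none.

\begin{lemma}\label{lem:twins}
If $H^\circ$ is hard with weights, then $H$ is hard.
\end{lemma}
\begin{proof}
Let $h=|V(H)|$, and let $\lambda>h$ be an integer constant. Given $(G,w)$, construct $G'$ by blowing up each vertex $v$ into $\lambda w(v)$ copies. As $H^\circ$ has no twins, a blow-up of an $H^\circ$-free graph is $H^\circ$-free, and hence $H$-free. Thus $\tau_H(G')\le\lambda\,\tau_{H^\circ}(G,w)$.

Conversely, let $G'-X'$ be $H$-free, and let $X$ be the set of vertices of $G$ that have fewer than $h$ copies outside $X'$. Then $G-X$ is $H^\circ$-free, since a copy of $H^\circ$ in it could be blown up into a copy of $H$ in $G'-X'$. Moreover, $|X'|\ge(\lambda-h)w(X)$. Hence $\tau_H(G')\ge(\lambda-h)\,\tau_{H^\circ}(G,w)$, and a constant gap remains if $\lambda$ is large enough.
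\end{proof}

\begin{lemma}\label{lem:universal}
If $F$ is hard and has no universal vertex, then $H=K_q\vee F$ is hard for every $q\ge1$.
\end{lemma}
\begin{proof}
Given $G$, let $G'=K_{n+q}\vee G$. No copy of $F$ in $G'$ uses a new vertex. So if $G-X$ is $F$-free, then $G'-X$ is $H$-free. Conversely, if $G'-X$ is $H$-free and $|X|\le n$, then $q$ new vertices survive, and so $G-X$ is $F$-free. Hence $\tau_H(G')=\tau_F(G)$.
\end{proof}

\begin{lemma}\label{lem:component}
Let $F$ be a component of a chordal graph $H$, and suppose that every component of $H$ that contains $F$ is isomorphic to $F$. If $F$ is hard, then so is $H$.
\end{lemma}
\begin{proof}
Suppose that $j$ components of $H$ are isomorphic to $F$. Let $F^+$ be obtained from $F$ by blowing up each vertex into $n+1$ copies. It has the same independence number as $F$, so it is $2F$-free. Construct $G'$ from $G+(j-1)F^+$ by adding $n+1$ disjoint copies of each component of $H$ that is not isomorphic to $F$. These last copies are $F$-free.

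If $G-X$ is $F$-free, then $G'-X$ is $jF$-free, and hence $H$-free. Conversely, after deleting at most $n$ vertices, the added part still contains $H$ minus one component isomorphic to $F$. If the remaining graph is $H$-free, then what remains of $G$ must be $F$-free. Hence $\tau_H(G')=\tau_F(G)$.
\end{proof}

We need two families of base cases. In the first, the reductions for $F=K_1$ are adapted from~\cite{bonomo,hsieh,ckoy}.

\begin{lemma}\label{lem:join}
Let $H=K_q\vee tF$, where $q\ge1$, $t\ge2$, and $F$ is complete or $P_3$. If $H\ne P_3$, then $H$ is hard.
\end{lemma}
\begin{proof}
For $r\ge2$, let $\Gamma_r$ be the hypergraph obtained from $\Gamma$ by adding $r-2$ new elements to each edge. A smallest set of elements meeting all its hyperedges has size $\vc(\Gamma)\le n$. In each of three cases, we construct a chordal graph $G$ with $\tau_H(G)=\vc(\Gamma)$.

\emph{Case 1: $F\ne K_1$.} For each hyperedge $e$ of $\Gamma_t$, take a set $C_e$ of $n+q$ vertices, and make the union $Q$ of these sets a clique. For each element $x$, take a copy $F_x$ of $F$ and fix a universal vertex $u_x$ of $F_x$. Join $u_x$ to all of $Q$, and join $F_x-u_x$ to those sets $C_e$ with $x\in e$. The vertices of $F_x-u_x$ are simplicial, and removing them for all $x$ leaves the join of $Q$ with an edgeless graph. Hence $G$ is chordal.

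Consider a copy of $H$ in $G$. At most one of its $t$ copies of $F$ meets $Q$, so one of them is an entire graph $F_x$. As $u_x$ is adjacent to all of $Q$, none of the $t$ copies meets $Q$, and all of them have the form $F_x$. A universal vertex of $H$ must then lie in some $C_e$, and the $t$ copies are exactly the graphs $F_x$ with $x\in e$. Conversely, these $t$ graphs and any $q$ vertices of $C_e$ induce $H$. Therefore a set of at most $n$ vertices is a deletion set if and only if, for each $e$, it meets some $F_x$ with $x\in e$.

\emph{Case 2: $F=K_1$ and $t\ge3$.} Take a set $C_e$ of $n+q$ vertices for each hyperedge $e$ of $\Gamma_{t-1}$, and one more set $C_0$ of that size. Make their union $Q$ a clique. Add the elements as an independent set, joining $x$ to those $C_e$ with $x\in e$. Every copy of $H$ contains a $K_{1,t}$. Its center lies in $Q$ and at least $t-1$ of its leaves are elements, so these elements form a hyperedge. Conversely, a hyperedge $e$, any $q$ vertices of $C_e$, and any vertex of $C_0$ induce $H$. So a set of at most $n$ vertices is a deletion set if and only if it meets every hyperedge.

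\emph{Case 3: $F=K_1$ and $t=2$.} Here $q\ge2$. Make the elements of $\Gamma_q$ a clique, and for each hyperedge $e$ add $n+2$ new vertices with neighborhood $e$. Any two of them induce $H$ together with $e$. On the other hand, once an element of every hyperedge is deleted, the new vertices have degree less than $q$ and lie in no copy of $H$, while the other vertices form a clique. Again, a set of at most $n$ vertices is a deletion set if and only if it meets every hyperedge.
\end{proof}

\begin{lemma}\label{lem:union}
The following graphs $H$ are hard: every disjoint union of complete graphs that are not all of the same size, and every graph $jP_3+rK_1$ with $j,r\ge1$.
\end{lemma}
\begin{proof}
Let $F_0$ be a smallest component of $H$, and suppose that $r$ components are isomorphic to it. Call the other $j$ components \emph{large}, and let $F_1$ be a smallest large one. Thus $(F_1,F_0)$ is $(P_3,K_1)$ or $(K_a,K_b)$ with $a>b$. Let $F_1^-$ be $F_1$ minus a universal vertex. Every large component contains $F_1$, and $F_1^-$ contains $F_0$.

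We use a chordal graph $W$, called the \emph{switch}, and an integer $\beta$. The switch has two disjoint sets $Y_1$ and $Y_2$ of simplicial vertices, each inducing $F_0$, with no edge between them. It has the following properties.
\begin{itemize}
\item We have $\tau_{F_1}(W)=\beta$, and for each $i\in\{1,2\}$ some minimum deletion set meets $Y_i$.
\item Every deletion set that meets both $Y_1$ and $Y_2$ has more than $\beta$ vertices.
\end{itemize}
If $F_1=P_3$, take $W=P_3$, let $Y_1$ and $Y_2$ be its two ends, and let $\beta=1$. If $F_1=K_a$, let $W$ be the union of three cliques $A_1,A_0,A_2$ of size $a$, where $A_1\cap A_2=\emptyset$ and $A_i\cap A_0=\{x_i\}$ for $i=1,2$. Let $Y_i$ consist of $b$ vertices of $A_i\setminus\{x_i\}$, and let $\beta=2$. Then $x_{3-i}$ and any vertex of $Y_i$ meet all three cliques, whereas $Y_1\cup Y_2$ misses $A_0$.

Let $\rho>2r$ be an integer constant, and let $\lambda=\rho(n+\beta m)$. We construct a graph $G_0$ as follows.
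\begin{itemize}
\item For each vertex $v$ of $\Gamma$, take a set $C_v$ of $\rho$ vertices. Make their union $Q$ a clique.
\item For each edge $uv$ of $\Gamma$, take $\rho$ switches. Join each of them to $Q$, except that there is no edge between $Y_1$ and $C_u$ and no edge between $Y_2$ and $C_v$.
\item Take $\lambda+r$ copies of $F_1^-$ and join them to $Q$.
\end{itemize}
The vertices of the sets $Y_i$ are simplicial in $G_0$, and removing them leaves the join of $Q$ with a chordal graph. Hence $G_0$ is chordal. To obtain $G$, add to $G_0$ the $j-1$ large components other than $F_1$, with each vertex blown up into $\lambda+1$ copies. We call these new components \emph{pads}.

\emph{Upper bound.} Let $U$ be a minimum vertex cover of $\Gamma$. Delete $C_v$ for all $v\in U$. From each switch of an edge $uv$, delete $\beta$ vertices that destroy its copies of $F_1$. Choose them to meet $Y_1$ if $u\notin U$, and to meet $Y_2$ if $v\notin U$. The set $X$ of deleted vertices has size $\rho(\vc(\Gamma)+\beta m)\le\lambda$.

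Every copy of $F_1$ in $G_0-X$ uses a vertex of $Q$. The non-neighbors of this vertex in $G_0-X$ lie in sets $Y_i$ of distinct switches, and each of these sets has lost a vertex. So these non-neighbors contain no $F_0$, and $G_0-X$ is $(F_1+F_0)$-free.

Suppose that $G-X$ contains a copy of $H$. A pad is a complete graph or a blow-up of $P_3$, and if it holds a large component of the copy, then it holds no other component. As there are only $j-1$ pads, $G_0-X$ holds either two large components, or one large component and all the components isomorphic to $F_0$. In both cases it contains $F_1+F_0$, a contradiction.

\emph{Lower bound.} Let $X$ be a minimum deletion set of $G$, so that $|X|\le\lambda$. Each pad still contains the component from which it was made. Hence $G_0-X$ is $(F_1+rF_0)$-free. At least $r$ of the copies of $F_1^-$ avoid $X$, and they contain $rF_0$. Therefore $X$ destroys all copies of $F_1$ in every switch.

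Let $U$ be the set of vertices $v$ with $C_v\subseteq X$. Let $m'$ be the number of edges of $\Gamma$ with no end in $U$, and note that $|U|+m'\ge\vc(\Gamma)$. If $v\notin U$, then a surviving vertex of $C_v$ and a surviving copy of $F_1^-$ induce $F_1$. So fewer than $r$ of the sets $Y_i$ that are not joined to $C_v$ avoid $X$. Consequently, each of the $m'$ edges has at least $\rho-2r$ switches in which $X$ meets both $Y_1$ and $Y_2$. This gives
\[
 |X|\ge\rho|U|+\rho\beta m+(\rho-2r)m'\ge(\rho-2r)(\vc(\Gamma)+\beta m).
\]
Proposition~\ref{prop:gap} applies, with $\rho\ge 2r/\delta$.
\end{proof}

It remains to consider a connected chordal graph $H$ with no universal vertex. Its complement is also connected, since otherwise two edges from different components of the complement would give an induced four-cycle in $H$. By Gallai's theorem~\cite{gallai}, the maximal proper modules $M_1,\dots,M_k$ of $H$ partition $V(H)$, and choosing one vertex from each of them gives a prime graph $H^*$ with $k\ge4$ vertices. We name these vertices $1,\dots,k$.

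\begin{proposition}\label{prop:quotient}
Let $H$ be a connected chordal graph with no universal vertex. Let $G$ be obtained from a graph $J$ by substituting an $H$-free graph $G_v$, possibly with no vertices, for each vertex $v$. If $G$ contains $H$, then $J$ contains $H^*$. If moreover $J$ has $k$ vertices, then there is a bijection $\sigma\colon\{1,\dots,k\}\to V(J)$ such that $G_{\sigma(i)}$ contains $H[M_i]$ for every $i$.
\end{proposition}
\begin{proof}
Identify $H$ with a copy of it in $G$. Each set $V(G_v)\cap V(H)$ is a proper module of $H$, and so it lies within one $M_i$. Choose a vertex from each $M_i$, and let $G_{\sigma(i)}$ be the graph that holds it. Then $\sigma$ is injective, and its image induces $H^*$ in $J$. If $J$ has $k$ vertices, then $\sigma$ is a bijection. The sets $V(G_{\sigma(i)})\cap V(H)\subseteq M_i$ then cover $V(H)$, so each of them equals the corresponding $M_i$.
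\end{proof}

\begin{lemma}\label{lem:module}
Let $H$ be a connected chordal graph with no twins and no universal vertex. If $F=H[M_1]$ is hard and not complete, then $H$ is hard.
\end{lemma}
\begin{proof}
Given $G$, construct $G'$ from $H$ by replacing the module $M_1$ with $G$. Since $N(M_1)$ is a clique, $G'$ is chordal. Give weight $1$ to the vertices of $G$ and weight $n+1$ to all others. A deletion set $X$ of $G'$ of weight at most $n$ lies in $V(G)$, and $G-X$ must be $F$-free.

Conversely, let $X\subseteq V(G)$, let $G-X$ be $F$-free, and suppose that $G'-X$ contains $H$. The graph $G'-X$ arises from $H^*$ by substituting the $H$-free graphs $G_1=G-X$ and $G_i=H[M_i]$ for $i\ne1$. Let $\sigma$ be the permutation given by Proposition~\ref{prop:quotient}. Follow the cycle of $\sigma$ from $1$ until it returns to $1$. In the sequence $F,G_{\sigma(1)},G_{\sigma^2(1)},\dots,G_1$, each graph is contained in the next. Thus $G-X$ contains $F$, a contradiction.

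Hence $\tau_H(G',w)=\tau_F(G)$, and $H$ is hard with weights. As $H^\circ=H$, it is hard by Lemma~\ref{lem:twins}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $H$ be a chordal graph that is not easy. We prove that $H$ is hard by induction on $|V(H)|$. Note that every connected easy graph is complete or $P_3$, and so has a universal vertex.

Suppose first that $H$ is disconnected. If some component is neither complete nor $P_3$, let $F$ be a largest such component. It is hard by induction, and Lemma~\ref{lem:component} applies. If all components are complete, then Lemma~\ref{lem:union} applies. Otherwise, some components are complete and the others are $P_3$. Then $H^\circ=jP_3+rK_1$ with $j,r\ge1$, and $H$ is hard by Lemmas~\ref{lem:union} and~\ref{lem:twins}.

Suppose next that $H$ has a universal vertex. As $H$ is not complete, we can write $H=K_q\vee H'$, where $H'$ has no universal vertex. If $H'$ is not easy, then it is hard by induction, and Lemma~\ref{lem:universal} applies. If $H'$ is easy, then it has at least two components, and Lemma~\ref{lem:join} applies.

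Finally, suppose that $H$ is connected and has no universal vertex. The same is then true of $H^\circ$, so $H^\circ$ is not easy. If $H$ has twins, we apply induction to $H^\circ$ and use Lemma~\ref{lem:twins}. So assume that it has none. If some $H[M_i]$ is not easy, then it is hard by induction, and Lemma~\ref{lem:module} applies. Otherwise every $H[M_i]$ is easy. It also has no twins, because twins in a module are twins in $H$. Hence every $H[M_i]$ has the form $tK_1$ or $tP_3$, and Theorem~\ref{thm:prime} applies.
\end{proof}

\section{Theorem~\ref{thm:prime}: Connected graphs with no universal vertex}\label{sec:prime}

We first explain the reduction in the case that $H$ is prime. We find a simplicial vertex $y$ of $H$ and a vertex $a$, not adjacent to $y$, that is adjacent to all neighbors of $y$. The graph $H+ay$, obtained by adding the edge $ay$, is $H$-free because it has too many edges. Since $H$ is prime, it stays $H$-free when we substitute $H$-free graphs for its vertices. This gives us a large supply of $H$-free graphs, and all intended solutions will be among them.

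We replace $a$ by a clique with one vertex $c_v$ for each vertex $v$ of $\Gamma$, and we replace $y$ by one copy of $H$ for each edge of $\Gamma$. In the copy for an edge $uv$, we pick two nonadjacent simplicial vertices $y'$ and $z'$, and remove the edges $c_uy'$ and $c_vz'$. All vertices of $H-\{a,y\}$, and the other vertices of the copies, are too heavy to be deleted. Then $c_u$ and $y'$ cannot both survive, because they can play the roles of $a$ and $y$. The same holds for $c_v$ and $z'$. Nor can $y'$ and $z'$ both survive, because they lie in a common copy of $H$. These conflicts form the graph $\Gamma$ with every edge subdivided twice, whose vertex cover number is $\vc(\Gamma)+m$~\cite{poljak}.

If $H$ is not prime, the roles of $y'$ and $z'$ are played by modules, and deleting only a part of a module would spoil the argument. We therefore replace these modules by a graph that must be deleted almost entirely. Graphs of this kind are known from lower bounds for subcolorings; see, e.g., \cite{bfnw}.

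\begin{lemma}\label{lem:robust}
For every integer $h\ge1$ and every $\delta>0$, there is a chordal graph $R$ with positive integer weights such that
\begin{enumerate}
\item[(a)] every connected induced subgraph of $R$ has a universal vertex, and
\item[(b)] every $hP_3$-free induced subgraph of $R$ has weight at most $\delta\,w(V(R))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of $R$ are the nodes of the complete binary tree of depth $\ell$, and two of them are adjacent if one is an ancestor of the other. In a connected induced subgraph, a vertex of least depth is an ancestor of all others. This proves (a), which implies that $R$ is chordal.

Let the weight of a node be the number of leaves in its subtree, so that the total weight is $(\ell+1)2^\ell$. A clique weighs less than twice its highest node. In a $P_3$-free induced subgraph, the components are cliques, and their highest nodes have disjoint subtrees. So such a subgraph weighs at most $2\cdot2^\ell$. By Lemma~\ref{lem:packing}, the vertices of an $hP_3$-free induced subgraph can be covered by $h-1$ cliques and one $P_3$-free induced subgraph. Their weight is thus at most $2h\cdot2^\ell$, and (b) holds when $\ell+1\ge2h/\delta$.
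\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $M_1,\dots,M_k$ and $H^*$ be as in Section~\ref{sec:chordal}. The graph $H^*$ is chordal and prime, with $k\ge4$. In particular, it has no twins and is not complete. We begin with the following claim.
\begin{equation}\label{eq:triple}
\parbox{0.85\linewidth}{The graph $H^*$ has two nonadjacent simplicial vertices $y$ and $z$, and a non-simplicial vertex $a$ that is not adjacent to $y$ but is adjacent to all neighbors of $y$.}
\end{equation}
Let $K$ be a leaf of a clique tree of $H^*$, and let $K'$ be its neighbor in the tree. The vertices of $K\setminus K'$ belong to no other maximal clique, so they are twins. Hence $K\setminus K'$ consists of a single simplicial vertex $y$, and $N(y)=K\cap K'$. Another leaf gives $z$ in the same way. Every vertex of the nonempty set $K'\setminus K$ is nonadjacent to $y$ and adjacent to all of $N(y)$. If all these vertices were simplicial, they would be twins, and so there would be only one of them. Its neighborhood would be $N(y)$, and it would form a module with $y$. This is impossible in $H^*$, which proves~\eqref{eq:triple}.

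If a vertex $i$ of $H^*$ is not simplicial, then $N(M_i)$ is not a clique, and so $M_i$ is one. Since $H$ has no twins, $M_i$ is then a single vertex. In particular, we may regard $a$ as a vertex of $H$. Two adjacent simplicial vertices are twins, so no neighbor of $y$ or $z$ in $H^*$ is simplicial. It follows that $N(M_y)$ and $N(M_z)$ are cliques of $H$. Let $S=N(M_y)$. Then $a\notin S$, and $S\cup\{a\}$ is a clique.

\emph{Construction.} Let $h=|V(H)|$ and fix $\delta>0$. Take $R$ from Lemma~\ref{lem:robust}, and let $\rho$ be its total weight. By Lemma~\ref{lem:robust}(a), $R$ is $H$-free. By the hypothesis of the theorem, $hP_3$ contains both $H[M_y]$ and $H[M_z]$. We construct $G$ in three steps.
\begin{enumerate}
\item Start with $H-M_y$, and blow up $a$ into a clique $Q=\{c_v: v\in V(\Gamma)\}$.
\item For each edge $e=uv$ of $\Gamma$, add a graph $H_e$. It is obtained from a new copy of $H$ by replacing the module $M_y$ with a copy $R_{e,u}$ of $R$, and the module $M_z$ with a copy $R_{e,v}$ of $R$.
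\item Join $H_e$ to $S\cup Q$, except that there is no edge between $R_{e,u}$ and $c_u$ and no edge between $R_{e,v}$ and $c_v$.
\end{enumerate}
Each $c_v$ has weight $\rho$, and the copies of $R$ keep their weights. All other vertices are \emph{heavy} and have weight $\rho(n+m)+1$.

Each copy of $R$ is a chordal module of $G$ whose neighborhood is a clique. After these copies are removed, what remains of each $H_e$ is a chordal module whose neighborhood is the clique $S\cup Q$. After these modules are removed as well, we are left with a blow-up of $H-M_y$. Hence $G$ is chordal.

\emph{Upper bound.} Let $U$ be a minimum vertex cover of $\Gamma$. Delete $c_v$ for all $v\in U$. For each edge $e$, choose an end $v\in U$, keep $R_{e,v}$, and delete the other copy of $R$ in $H_e$. The set $X$ of deleted vertices has weight $\rho(\vc(\Gamma)+m)$.

Each graph $H_e-X$ arises from $H^*-y$ or $H^*-z$ by substituting $H$-free graphs. These two graphs have fewer vertices than $H^*$, so $H_e-X$ is $H$-free by Proposition~\ref{prop:quotient}. As $H$ is connected, the disjoint union $L$ of all the graphs $H_e-X$ is also $H$-free.

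Every edge omitted in step 3 has an end in $X$. Therefore $L$ is completely joined to $S\cup(Q\setminus X)$, and it has no other neighbors in $G-X$. In other words, $G-X$ arises from $H^*+ay$ by substituting $L$ for $y$, the clique $Q\setminus X$ for $a$, and $H[M_i]$ for every other vertex $i$. All the substituted graphs are $H$-free. The graph $H^*+ay$ has as many vertices as $H^*$ and one more edge, so it does not contain $H^*$. By Proposition~\ref{prop:quotient}, $G-X$ is $H$-free.

\emph{Lower bound.} Let $X$ be a minimum-weight deletion set. By the upper bound, it has no heavy vertex. Call a copy of $R$ \emph{alive} if its part outside $X$ contains $hP_3$, and \emph{dead} otherwise. By Lemma~\ref{lem:robust}(b), the vertices of $X$ in a dead copy weigh at least $(1-\delta)\rho$. We make two observations about an edge $e=uv$.
\begin{itemize}
\item At least one of $R_{e,u}$ and $R_{e,v}$ is dead. Otherwise, copies of $H[M_y]$ and $H[M_z]$ inside them would induce $H$ together with the heavy vertices of $H_e$.
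\item If $c_u\notin X$, then $R_{e,u}$ is dead, and likewise for $v$. Otherwise, a copy of $H[M_y]$ inside $R_{e,u}$ would induce $H$ together with $c_u$ and the heavy vertices from step 1. Indeed, among these vertices it is adjacent exactly to $S$.
\end{itemize}
Let $U=\{v: c_v\in X\}$, and let $m'$ be the number of edges of $\Gamma$ with no end in $U$. At least $m+m'$ copies of $R$ are dead, and $|U|+m'\ge\vc(\Gamma)$. Thus
\[
 w(X)\ge\rho|U|+(1-\delta)\rho(m+m')\ge(1-\delta)\rho\,(\vc(\Gamma)+m).
\]
By Proposition~\ref{prop:gap} with $\beta=1$, the graph $H$ is hard with weights. Since $H^\circ=H$, it is hard by Lemma~\ref{lem:twins}.
\end{proof}

\end{document}
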